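\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{example}[prop]{Example}
\newtheorem{remark}[prop]{Remark}

\newcommand{\la}{\lambda}
\newcommand{\Lab}{\overline{\Lambda}}
\newcommand{\Pb}{\overline{P}}
\newcommand{\nut}{\tilde{\nu}}
\newcommand{\Jt}{\tilde{J}}
\newcommand{\pt}{\tilde{p}}
\newcommand{\bt}{\tilde{\beta}}
\newcommand{\st}{\tilde{s}}
\newcommand{\ot}{\otimes}
\newcommand{\Path}{\mathcal{P}}
\newcommand{\RC}{\mathrm{RC}}
\newcommand{\veps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{A short proof of the KKR type bijection for $E_6^{(1)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 17B37, 05A19; Secondary 05E10, 17B25, 82B23}

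\begin{abstract}
Okado and Sano constructed a bijection from rigged configurations of type $E_6^{(1)}$ to highest
weight paths in $(B^{1,1})^{\ot L}$ that takes charge to energy. We give a short proof of their
theorem by recasting one step of the algorithm as a relation in which the old and the new rigged
configuration play symmetric roles. No inspection of the crystal graph and no computer
calculation is needed.
\end{abstract}

\maketitle

\section{Introduction}

Rigged configurations go back to Kerov, Kirillov and Reshetikhin \cite{KKR}, who met them as
labels of Bethe vectors and matched them with tableaux by removing boxes from singular rows.
After Nakayashiki and Yamada \cite{NY} had interpreted the charge of a tableau as the energy of a
path in a tensor product of crystals, this correspondence became the model for the $X=M$
conjecture \cite{HKOTY,HKOTT}. The conjecture equates the generating function $X$ of highest weight
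paths with the generating function $M$ of rigged configurations. Bijective proofs were given for
type $A$ in \cite{KSS}, for the vector representations of the other nonexceptional types in
\cite{OSS}, and for all nonexceptional cases in \cite{OSSc}.

Okado and Sano \cite{OS} treated the Kirillov--Reshetikhin (KR) crystal $B^{1,1}$ of type
$E_6^{(1)}$. Their map $\Phi$ iterates a procedure $\delta$ that walks through the crystal graph and
removes one box for each arrow. Their proof uses four properties of routes in the graph, six tables
of changes in the vacancy numbers, a descent on row lengths to show that the new weight is dominant,
and a separate argument for admissibility. For the statistics it uses a computer determination of
the local energy $H$, followed by a case analysis. Scrimshaw \cite{Scr} extended the algorithm and the
theorem to all minuscule nodes, among other cases, with a proof independent of the type. He obtains the
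required identity for $H$ by tracking the rigged configuration as two adjacent factors are moved by
crystal operators. The equality $X=M$ in this setting is also a consequence of Naoi's work on Weyl
modules \cite{N}, which does not involve $\Phi$.

In this paper we give a shorter proof of the theorem of \cite{OS}, for the same map $\Phi$
(Theorem \ref{thm:main}). We do not follow $\delta$ arrow by arrow. We record only the vertex $y_i$
that it has reached when it is finished with the rows of length at most $i$. This has three effects.
\begin{enumerate}
\item The vacancy numbers for length $i$, regarded as one weight $p_i$, change by the rule
$\pt_i=p_i-y_i$. This replaces the tables, and the change of the charge becomes a difference of squares.
\item The procedure $\delta$ and its inverse become two readings of a single relation, which we call a link.
One inequality, \eqref{eq:key}, gives dominance and admissibility in both directions.
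\item If $x_i$ are the vertices recorded by the next application of $\delta$, then
$H(x_{i-1}\ot y_i)$ does not depend on $i$. Comparing $i=1$ with large $i$ gives the identity for the energy.
\end{enumerate}
The combinatorics of the crystal graph is replaced by one estimate of norms, Lemma \ref{lem:sign}.
Beyond standard facts on root systems and crystals, we quote only the description of $B^{1,1}$ and the
definition of $H$.

Several ingredients come from earlier work. The algorithm and its inverse are those of \cite{OS}. The
reduction of the statistics to the statements (IV) and (V) of Section \ref{sec:proof} is that of
\cite[Lemma 5.1]{OSS}. Kleber \cite{Kl} described configurations by sequences of dominant weights.
The inequality \eqref{eq:key} is a variant of the familiar convexity of vacancy numbers, in which the
old and the new numbers are mixed. Proposition \ref{prop:H} is close to the description of the energy by
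shortest paths in the quantum Bruhat graph \cite{LNSSS}, and the case where one factor is the highest
weight element is treated in \cite[\S3]{Scr}. We prove it directly.

\section{The affine algebra and its crystal}

\subsection{Root system}
We label the Dynkin diagram of $E_6^{(1)}$ as in \cite{Kac,OS}. It consists of the two strings
$1-2-3-4-5$ and $3-6-0$. Put $I=\{0,1,\dots,6\}$ and $I_0=I\setminus\{0\}$. All weights are taken in the
weight lattice $\Pb$ of $E_6$, with simple roots $\alpha_a$ and fundamental weights $\Lab_a$ ($a\in I_0$).
The invariant form is normalized by $|\alpha_a|^2=(\alpha_a|\alpha_a)=2$, and $\Pb^+$ is the set of dominant
weights. Let $Q$ be the root lattice and $Q^+=\sum_{a\in I_0}\Z_{\ge0}\alpha_a$. We write $z\le z'$ if
$z'-z\in Q^+$, and $[z]_a=(z|\Lab_a)$ for the coefficient of $\alpha_a$ in $z\in Q$. We set
\[
\alpha_0=-\theta,\qquad \theta=\alpha_1+2\alpha_2+3\alpha_3+2\alpha_4+\alpha_5+2\alpha_6 .
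\]
Then $(\alpha_a|\alpha_{a'})\le0$ for all distinct $a,a'\in I$.

An \emph{expansion} of $z\in Q$ is a family of integers $(n_a)_{a\in I}$ with $z=\sum_{a\in I}n_a\alpha_a$.
There is exactly one for each value of $n_0$, given by $n_a=[z+n_0\theta]_a$ for $a\in I_0$. We call it
\emph{nonnegative} if all $n_a\ge0$, as is the case when $n_0$ is large. Clearly
\begin{equation}\label{eq:obtuse}
(z|\alpha_a)\le0\quad\text{if $z$ has a nonnegative expansion with $n_a=0$.}
\end{equation}

\subsection{KR crystal}
Put $\varpi=\Lab_1$. The crystal $B=B^{1,1}$ has the following description (see \cite{JS}; the graph is
drawn in \cite[Figure 2]{OS}, where $\varpi$ is the vertex $1$). Its elements are identified with their
weights, which form the Weyl group orbit of $\varpi$. Thus $b\le\varpi$ and $|b|^2=4/3$ for all $b\in B$,
and $(b|\alpha_a)\in\{0,\pm1\}$ for all $a\in I$. For $a\in I$ we have
\[
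f_ab=b-\alpha_a\ \text{ if }(b|\alpha_a)=1,\qquad e_ab=b+\alpha_a\ \text{ if }(b|\alpha_a)=-1,
\]
and in all other cases the operators vanish. So $\vphi_a(b)$ and $\veps_a(b)$ equal $1$ in these respective
cases and $0$ otherwise. From now on an \emph{arrow of color $a$} is an arrow $b\to f_ab$ with $a\in I_0$,
and a \emph{route} is a sequence of consecutive arrows.

\begin{lemma}\label{lem:sign}
Let $x,y\in B$, and let $(n_a)$ be an expansion of $y-x$ with $n_0\ge0$. If the set $S=\{a\mid n_a<0\}$ is
not empty, then $(x|\alpha_a)=1$ for some $a\in S$, and $(y|\alpha_{a'})=-1$ for some $a'\in S$.
\end{lemma}

\begin{proof}
For $b\in B$ and $\xi\in Q$, the number $|b+\xi|^2-|b|^2=2(b|\xi)+|\xi|^2$ is an even integer not less than
$-4/3$. Hence $|b+\xi|\ge|b|$. Now write $y-x=\xi-\eta$ with $\xi=\sum_{a\notin S}n_a\alpha_a$ and
$\eta=\sum_{a\in S}|n_a|\alpha_a$. Then $(\xi|\eta)\le0$, and $\eta\ne0$ because $0\notin S$. Therefore
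\begin{align*}
|y|^2&=|x+\xi|^2-2(x|\eta)-2(\xi|\eta)+|\eta|^2>|x|^2-2(x|\eta),\\
|x|^2&=|y-\xi|^2+2(y|\eta)-2(\xi|\eta)+|\eta|^2>|y|^2+2(y|\eta).
\end{align*}
Since $|x|=|y|$, we get $(x|\eta)>0>(y|\eta)$, which gives both claims.
\end{proof}

\begin{lemma}\label{lem:greedy}
Let $s\in Q^+$.
\begin{enumerate}
\item For each $x\in B$ there is a unique $y\in B$ such that $0\le x-y\le s$, and $[x-y]_a=[s]_a$ for all
$a\in I_0$ with $(y|\alpha_a)=1$.
\item For each $y\in B$ there is a unique $x\in B$ such that $0\le x-y\le s$, and $[x-y]_a=[s]_a$ for all
$a\in I_0$ with $(x|\alpha_a)=-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Follow arrows from $x$ as long as possible, using at most $[s]_a$ arrows of each color $a$. The final
vertex is a solution. Given two distinct solutions, name them $y,y'$ so that $[y'-y]_a<0$ for some $a$. By
Lemma \ref{lem:sign} with $n_0=0$, we can choose this $a$ with $(y|\alpha_a)=1$. Then
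$[x-y']_a>[x-y]_a=[s]_a$, a contradiction.

(2) For existence, follow arrows backwards from $y$. If $x,x'$ are solutions and $[x-x']_a<0$ for some $a$,
Lemma \ref{lem:sign} lets us choose $a$ with $(x|\alpha_a)=-1$. Then $[x'-y]_a>[x-y]_a=[s]_a$, again a
contradiction.
\end{proof}

\subsection{Paths and energy}
On a tensor product, $e_a(x\ot y)$ equals $e_ax\ot y$ if $\vphi_a(x)\ge\veps_a(y)$, and $x\ot e_ay$ otherwise.
Let $\Path(\la,L)$ be the set of elements of $B^{\ot L}$ of weight $\la$ that are killed by all $e_a$ with
$a\in I_0$. It is empty unless $\la$ is dominant. For $\la\in\Pb^+$ and $L\ge1$ we have
\begin{equation}\label{eq:paths}
\Path(\la,L)=\bigsqcup_{b\in B}\Path(\la-b,L-1)\ot b .
\end{equation}
Indeed, $w\ot b$ of weight $\la$ lies in $\Path(\la,L)$ if and only if $w\in\Path(\la-b,L-1)$ and
$\veps_a(b)\le(\la-b|\alpha_a)$ for all $a\in I_0$. The latter condition is automatic when $\la$ and $\la-b$
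are dominant.

The crystal $B\ot B$ is connected, and the local energy \cite{KMN} is the unique function $H:B\ot B\to\Z$
such that $H(\varpi\ot\varpi)=0$ and, whenever $a\in I$ and $e_a(x\ot y)\ne0$,
\begin{equation}\label{eq:Hdef}
H(e_a(x\ot y))-H(x\ot y)=
\begin{cases}
\delta_{a0}&\text{if $e_a$ acts on $x$,}\\
-\delta_{a0}&\text{if $e_a$ acts on $y$.}
\end{cases}
\end{equation}
The energy of a path is
\[
D(b_1\ot\dots\ot b_L)=\sum_{j=1}^{L-1}(L-j)H(b_j\ot b_{j+1}).
\]

\begin{prop}\label{prop:H}
For $x,y\in B$, the number $-H(x\ot y)$ is the least value of $n_0$ in a nonnegative expansion of $y-x$.
In particular, $H(\varpi\ot y)=-[\varpi-y]_1$.
\end{prop}

\begin{proof}
Let $h(z)$ be the least value of $n_0$ in a nonnegative expansion of $z\in Q$. If $(z|\alpha_a)>0$, then
every nonnegative expansion of $z$ has $n_a\ge1$ by \eqref{eq:obtuse}, and so
$h(z-\alpha_a)=h(z)-\delta_{a0}$. Suppose $e_a(x\ot y)\ne0$. If $e_a$ acts on $x$, then $(x|\alpha_a)=-1$ and
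$(y|\alpha_a)\ge0$, and we take $z=y-x$. If $e_a$ acts on $y$, then $(e_ay|\alpha_a)=1$ and $(x|\alpha_a)\le0$,
and we take $z=e_ay-x$. This shows that $-h(y-x)$ satisfies \eqref{eq:Hdef}. As $h(0)=0$, it equals
$H(x\ot y)$.

An expansion of $y-\varpi$ has $n_1=n_0-[\varpi-y]_1$, so $h(y-\varpi)\ge[\varpi-y]_1$. The one with
$n_0=[\varpi-y]_1\ge0$ has $n_1=0$. It is nonnegative by Lemma \ref{lem:sign}, because $(\varpi|\alpha_a)=1$
only for $a=1$.
\end{proof}

\section{Rigged configurations and the main theorem}

\subsection{Rigged configurations}
A \emph{row} is a triple $(a,i,r)\in I_0\times\Z_{>0}\times\Z$, whose entries are called its color, length
and rigging. A finite multiset of rows is denoted by $(\nu,J)$. Here $\nu^{(a)}$ is the partition formed by
the lengths of the rows of color $a$, and $J$ records the riggings, whose sum is $|J|$. Let $m_i^{(a)}$ be the
number of rows of color $a$ and length $i$. Given $L\ge0$, put
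\begin{equation}\label{eq:p}
\beta_i=\sum_{a\in I_0}\sum_{j\ge i}m_j^{(a)}\alpha_a\quad(i\ge1),\qquad
p_i=L\varpi-\beta_1-\dots-\beta_i\quad(i\ge0).
\end{equation}
Thus $[\beta_i]_a$ is the height of the $i$-th column of $\nu^{(a)}$, and $p_0=L\varpi$. For $i\ge1$ the
integers $p_i^{(a)}=(p_i|\alpha_a)$ are the \emph{vacancy numbers}. A row $(a,i,r)$ is \emph{singular} if
$r=p_i^{(a)}$. The \emph{weight} of $(\nu,J)$ is the value of $p_i$ for large $i$.

We call $(\nu,J)$ a \emph{rigged configuration} for $L$ if every $p_i$ is dominant and every row $(a,i,r)$
satisfies $0\le r\le p_i^{(a)}$. Those of weight $\la$ form the set $\RC(\la,L)$, which is empty unless $\la$
is dominant. The \emph{charge} is
\begin{equation}\label{eq:c}
c(\nu,J)=\frac12\sum_{i\ge1}|\beta_i|^2-L\,N(\nu)+|J|,
\end{equation}
where $N(\nu)=(\varpi|\beta_1)$ is the number of rows of color $1$. These are the definitions of
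\cite[\S3]{OS} written in terms of columns. To pass between the two forms, note that $\min(j,k)$ counts the
columns met by both a row of length $j$ and a row of length $k$.

\subsection{The map from rigged configurations to paths}
For $L\ge1$, the algorithm recalled in \S\ref{subsec:delta} assigns to $(\nu,J)\in\RC(\la,L)$ an element
$\gamma(\nu,J)\in B$ and a multiset of rows $\delta(\nu,J)$. The map $\Phi$ sends the empty rigged
configuration for $L=0$ to the empty path, and for $L\ge1$ it is given by
\[
\Phi(\nu,J)=\Phi(\delta(\nu,J))\ot\gamma(\nu,J).
\]

\begin{theorem}[Okado--Sano \cite{OS}]\label{thm:main}
For all $\la\in\Pb^+$ and $L\ge0$, the map $\Phi$ is a well-defined bijection from $\RC(\la,L)$ to
$\Path(\la,L)$, and $c(\nu,J)=D(\Phi(\nu,J))$ for all $(\nu,J)\in\RC(\la,L)$.
\end{theorem}

Summing $q^c$ over $\RC(\la,L)$ and $q^D$ over $\Path(\la,L)$ gives $X(\la,L;q)=M(\la,L;q)$.

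\section{The algorithm}

Throughout this section $L\ge1$.

\subsection{The procedure $\delta$}\label{subsec:delta}
Let $(\nu,J)\in\RC(\la,L)$. Start at the vertex $\varpi$ with $\ell=1$, and repeat the following step. Consider the
singular rows of length at least $\ell$ that have not been selected yet and whose color is that of an arrow
leaving the current vertex. If there are none, stop. Otherwise select a shortest one, replace $\ell$ by its
length, and move along the arrow of its color.

The final vertex is $\gamma(\nu,J)$. To obtain $\delta(\nu,J)$, shorten every selected row by one, discarding
rows of length $0$, and replace $L$ by $L-1$. The shortened rows are made singular for the new vacancy numbers,
and the other rows keep their riggings.

Let $y_0=\varpi$. For $i\ge1$ let $y_i$ be the vertex reached after all selections of rows of length at most
$i$, and let $s_i\in Q^+$ be such that $[s_i]_a$ is the number of singular rows of color $a$ and length $i$.
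The algorithm selects $[y_{i-1}-y_i]_a$ of these rows. If an arrow of color $a$ leaves $y_i$, then it has
selected all of them, since otherwise its next selection would have length at most $i$. Hence for all $i\ge1$
and $a\in I_0$,
\begin{equation}\label{eq:down}
0\le y_{i-1}-y_i\le s_i,\qquad [y_{i-1}-y_i]_a=[s_i]_a\ \text{ if }(y_i|\alpha_a)=1 .
\end{equation}
By Lemma \ref{lem:greedy}\,(1), this condition determines $y_i$ from $y_{i-1}$. So $\gamma$ and $\delta$ do not
depend on how ties are broken.

\subsection{Links and the change in vacancy numbers}
A \emph{chain} is a sequence $y=(y_0,y_1,\dots)$ in $B$ with $\varpi=y_0\ge y_1\ge y_2\ge\cdots$. It is
eventually constant, with value $y_\infty$. Put $d_i=y_{i-1}-y_i\in Q^+$. From a chain $y$ and a finite multiset
$U$ of rows we build two multisets of rows.
\begin{itemize}
\item The \emph{source} $(\nu,J)$ consists of $U$ and, for all $a\in I_0$ and $i\ge1$, of $[d_i]_a$ further rows
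of color $a$ and length $i$. These are singular for the vacancy numbers of $\nu$ and $L$.
\item The \emph{target} $(\nut,\Jt)$ consists of $U$ and, for all $a\in I_0$ and $i\ge1$, of $[d_{i+1}]_a$ further
rows of color $a$ and length $i$. These are singular for the vacancy numbers of $\nut$ and $L-1$.
\end{itemize}
There is no circularity, since vacancy numbers depend only on colors and lengths. We mark the quantities attached
to the target with a tilde. Let $u_i\in Q^+$ be such that $[u_i]_a$ is the number of rows of $U$ of color $a$ and
length $i$. Then $\beta_i=\sum_{j\ge i}(u_j+d_j)$ and $\bt_i=\sum_{j\ge i}(u_j+d_{j+1})$, so that
\begin{equation}\label{eq:beta}
\beta_i-\bt_i=d_i,\qquad \bt_i-\beta_{i+1}=u_i\qquad(i\ge1).
\end{equation}
By \eqref{eq:p} we have $p_i-\pt_i=\varpi-d_1-\dots-d_i$, that is,
\begin{equation}\label{eq:vac}
p_i-\pt_i=y_i\qquad(i\ge0).
\end{equation}
In particular, $p_i^{(a)}$ and $\pt_i^{(a)}$ differ by at most $1$, and the weights of the source and the target
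differ by $y_\infty$.

\begin{definition}
The pair $(U,y)$ is a \emph{link} if every row $(a,i,r)$ of $U$ satisfies
\[
0\le r\le\min\bigl(p_i^{(a)},\pt_i^{(a)}\bigr).
\]
Its \emph{label} is $y_\infty$.
\end{definition}

\begin{example}
We take the element of $\RC(\Lab_3,6)$ used as the running example in \cite{OS}. With riggings written as
subscripts, its six partitions are
\[
(2_0,1_1,1_1,1_0,1_0),\quad(2_0,1_0,1_0,1_0,1_0),\quad(2_1,1_0,1_0,1_0,1_0),
\]
\[
(2_0,1_0,1_0),\quad(2_0),\quad(2_0,1_1).
\]
Listing elements of $Q$ by their coefficients, we have
\[
\begin{array}{c|ccccc}
i&p_i&s_i&d_i&y_i&\pt_i\\ \hline
1&\Lab_1+\Lab_5+\Lab_6&244201&222101&\Lab_5-\Lab_1&2\Lab_1+\Lab_6\\
2&\Lab_3&111111&011111&\Lab_3-\Lab_2-\Lab_6&\Lab_2+\Lab_6
\end{array}
\]
and $\gamma(\nu,J)=y_2$. The next application of $\delta$ has the chain $x_0=x_1=\varpi$,
$x_2=x_\infty=\varpi-\alpha_1$. Proposition \ref{prop:H} gives
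$H(x_0\ot y_1)=H(x_1\ot y_2)=H(x_2\ot y_2)=-2$, and the first application of $\delta$ deletes exactly two rows
of color $1$.
\end{example}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We shall prove the following five statements for $L\ge1$.
\begin{enumerate}
\item[(I)] Every rigged configuration $(\nu,J)$ for $L$ is the source of exactly one link. Its target is
$\delta(\nu,J)$ and its label is $\gamma(\nu,J)$.
\item[(II)] For every rigged configuration $(\nut,\Jt)$ for $L-1$ and every $b\in B$, exactly one link has target
$(\nut,\Jt)$ and label $b$.
\item[(III)] Suppose that the source of a link has dominant weight. Then the source is a rigged configuration if and
only if the target is.
\item[(IV)] For every link, $c(\nu,J)-c(\nut,\Jt)=-N(\nu)$.
\item[(V)] If $L\ge2$, $(\nu,J)\in\RC(\la,L)$ and $(\nut,\Jt)=\delta(\nu,J)$, then
\[
H\bigl(\gamma(\nut,\Jt)\ot\gamma(\nu,J)\bigr)=N(\nut)-N(\nu).
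\]
\end{enumerate}

They imply the theorem by induction on $L$. If $(\nu,J)\in\RC(\la,0)$, then
$|\la|^2=-\sum_i(\la|\beta_i)\le0$, so $\la=0$ and $\nu$ is empty. This settles $L=0$. For $L\ge1$ and
$\la\in\Pb^+$, statements (I)--(III) show that $(\delta,\gamma)$ is a bijection
\[
\RC(\la,L)\longrightarrow\bigsqcup_{b\in B}\RC(\la-b,L-1)\times\{b\}.
\]
In view of \eqref{eq:paths}, $\Phi$ is a well-defined bijection.

Let $\Phi(\nu,J)=b_1\ot\dots\ot b_L$. If $L=1$, then $\la=b_1$ is dominant, so $\la=\varpi$ and $\nu$ is empty.
Starting from this case, (V) gives $-N(\nu)=\sum_{j=1}^{L-1}H(b_j\ot b_{j+1})$ for all $L\ge1$. The sum equals
$D(b_1\ot\dots\ot b_L)-D(b_1\ot\dots\ot b_{L-1})$, so (IV) yields $c=D\circ\Phi$.

\begin{proof}[Proof of (I)]
A link with source $(\nu,J)$ is determined by its chain, because $U$ arises from $(\nu,J)$ by deleting $[d_i]_a$
singular rows of each color $a$ and length $i$. For a given chain, this deletion is possible if and only if
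$d_i\le s_i$ for all $i$. A remaining row $(a,i,r)$ satisfies $0\le r\le p_i^{(a)}$. By \eqref{eq:vac}, it violates
$r\le\pt_i^{(a)}$ exactly when it is singular and $(y_i|\alpha_a)=1$. So a chain belongs to a link with source
$(\nu,J)$ if and only if it satisfies \eqref{eq:down}. The chain produced by the algorithm is the only such chain.
For it, $U$ consists of the unselected rows, the target is $\delta(\nu,J)$, and $y_\infty=\gamma(\nu,J)$.
\end{proof}

\begin{proof}[Proof of (II)]
Let $[\st_i]_a$ be the number of singular rows of color $a$ and length $i$ in $(\nut,\Jt)$. Now $U$ arises from
$(\nut,\Jt)$ by deleting $[d_{i+1}]_a$ of these rows. By \eqref{eq:vac}, a remaining row $(a,i,r)$ violates
$r\le p_i^{(a)}$ exactly when it is singular in $(\nut,\Jt)$ and $(y_i|\alpha_a)=-1$. So a chain belongs to a link
with target $(\nut,\Jt)$ if and only if, for all $i\ge1$ and $a\in I_0$,
\begin{equation}\label{eq:up}
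0\le y_i-y_{i+1}\le\st_i,\qquad [y_i-y_{i+1}]_a=[\st_i]_a\ \text{ if }(y_i|\alpha_a)=-1 .
\end{equation}
Choose $i_0\ge1$ with $\st_i=0$ for all $i\ge i_0$. For these $i$, the conditions \eqref{eq:up} and $y_\infty=b$
say that $y_i=b$. Lemma \ref{lem:greedy}\,(2) then provides unique $y_{i_0-1},\dots,y_1$ in turn. The remaining
requirement $\varpi\ge y_1$ always holds.
\end{proof}

\begin{proof}[Proof of (III)]
The rows of $U$ obey the bounds on riggings on both sides, and all other rows are singular. So the source is a
rigged configuration if and only if all $p_i$ are dominant, and likewise for the target and the $\pt_i$. We claim
that for $i\ge1$,
\begin{equation}\label{eq:step}
\pt_{i-1},\,p_{i+1}\in\Pb^+\quad\Longrightarrow\quad p_i,\,\pt_i\in\Pb^+ .
\end{equation}
Fix $a\in I_0$. If $U$ has a row of color $a$ and length $i$, then $p_i^{(a)},\pt_i^{(a)}\ge0$ by the definition of
a link. If it has none, then $(u_i|\alpha_a)\le0$ by \eqref{eq:obtuse}. Since
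$u_i=\bt_i-\beta_{i+1}=(\pt_{i-1}-\pt_i)-(p_i-p_{i+1})$, this reads
\begin{equation}\label{eq:key}
p_i^{(a)}+\pt_i^{(a)}\ge(\pt_{i-1}+p_{i+1}\,|\,\alpha_a).
\end{equation}
The right side is nonnegative, and the two integers on the left differ by at most $1$. Hence both are nonnegative,
which proves \eqref{eq:step}.

If all $p_i$ are dominant, apply \eqref{eq:step} for increasing $i$, starting from $\pt_0=(L-1)\varpi$. It shows that
all $\pt_i$ are dominant. If all $\pt_i$ are dominant, apply it for decreasing $i$, starting from large $i$, where
$p_{i+1}$ is the weight of the source. It shows that all $p_i$ are dominant.
\end{proof}

\begin{proof}[Proof of (IV)]
The riggings in $U$ cancel in $|J|-|\Jt|$, and the other rows are singular. Hence
\[
|J|-|\Jt|=\sum_{i\ge1}(d_i|p_i)-\sum_{i\ge2}(d_i|\pt_{i-1})
=\sum_{i\ge1}(d_i|p_i-\pt_{i-1})+(L-1)(d_1|\varpi).
\]
By \eqref{eq:p} and \eqref{eq:vac}, $p_i-\pt_{i-1}$ equals both $y_{i-1}-\beta_i$ and $y_i-\bt_i$. Add these two
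expressions and use $d_i=y_{i-1}-y_i=\beta_i-\bt_i$ to get
\[
2(d_i|p_i-\pt_{i-1})=\bigl(|y_{i-1}|^2-|y_i|^2\bigr)-\bigl(|\beta_i|^2-|\bt_i|^2\bigr)=|\bt_i|^2-|\beta_i|^2 .
\]
So the quadratic terms of \eqref{eq:c} cancel in $c(\nu,J)-c(\nut,\Jt)$. Since $(d_1|\varpi)=N(\nu)-N(\nut)$, what
remains is
\[
-L\,N(\nu)+(L-1)N(\nut)+(L-1)\bigl(N(\nu)-N(\nut)\bigr)=-N(\nu).\qedhere
\]
\end{proof}

\begin{proof}[Proof of (V)]
By (I) and (III), $(\nut,\Jt)$ is a rigged configuration for $L-1\ge1$. Let $y$ and $x$ be the chains of the links
with sources $(\nu,J)$ and $(\nut,\Jt)$, respectively. Then $y$ satisfies \eqref{eq:up}, and $x$ satisfies
\eqref{eq:down} with $\st_i$ in place of $s_i$. We claim that
\begin{equation}\label{eq:cons}
H(x_{i-1}\ot y_i)=H(x_i\ot y_{i+1})\qquad(i\ge1).
\end{equation}
Let $(n_a)$ and $(n'_a)$ be expansions of $y_i-x_{i-1}$ and $y_{i+1}-x_i$ with $n_0=n'_0\ge0$. By Proposition
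\ref{prop:H}, it suffices to show that one of them is nonnegative if and only if the other is. For $a\in I_0$,
\[
n'_a-n_a=[x_{i-1}-x_i]_a-[y_i-y_{i+1}]_a .
\]
Both brackets are at most $[\st_i]_a$. The first attains this bound if $(x_i|\alpha_a)=1$, and the second attains it
if $(y_i|\alpha_a)=-1$. If some $n_a$ is negative, Lemma \ref{lem:sign} lets us choose $a$ with $(y_i|\alpha_a)=-1$,
and then $n'_a\le n_a<0$. If some $n'_a$ is negative, it lets us choose $a$ with $(x_i|\alpha_a)=1$, and then
$n_a\le n'_a<0$. This proves \eqref{eq:cons}. Together with Proposition \ref{prop:H} and \eqref{eq:beta}, it gives
\[
H(x_\infty\ot y_\infty)=H(\varpi\ot y_1)=-[d_1]_1=N(\nut)-N(\nu).\qedhere
\]
\end{proof}

\begin{remark}
The value $|b|^2=4/3$ served only to show that each $b\in B$ is a shortest vector of $b+Q$, which is true of every
minuscule weight. With the node $1$ replaced by $r$, the proof therefore applies to $(B^{r,1})^{\ot L}$ for any
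minuscule node $r$ of a simply-laced untwisted affine type, including $E_7^{(1)}$. The theorem in that generality
is contained in \cite{Scr}.
\end{remark}

\end{document}
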